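\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\clA}{\mathcal{A}}
\newcommand{\clB}{\mathcal{B}}
\newcommand{\clC}{\mathcal{C}}
\newcommand{\clE}{\mathcal{E}}
\newcommand{\clH}{\mathcal{H}}
\newcommand{\clI}{\mathcal{I}}
\newcommand{\clK}{\mathcal{K}}
\newcommand{\clM}{\mathcal{M}}
\newcommand{\clR}{\mathcal{R}}
\newcommand{\clV}{\mathcal{V}}
\newcommand{\clX}{\mathcal{X}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Fr}{\mathrm{F}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Mod}{Mod}
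\DeclareMathOperator{\hMod}{hMod}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\hAlg}{hAlg}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Psh}{Psh}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Computads and the rigidification of\\ generalised algebraic theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the rigidification theorem of Badzioch and Bergner to all generalised algebraic theories, finitary or not: the $\infty$-category of homotopy coherent models of such a theory is the localisation of the category of its strict, fibrant simplicial models. The reason is that a computad generates the same model whether its cells are attached strictly or up to homotopy, so resolving a coherent model by computads makes it strict. The theorem also holds for diagrams of models, and for models in a suitable presentation of any presentable $\infty$-category. For the dependently typed algebraic theories of Subramaniam there is a second notion of coherent model, which involves only contexts of variables. We give a necessary and sufficient condition for those to rigidify. It holds for every generalised signature in the sense of Markakis, hence for weak $\omega$-categories, and it fails for strict $n$-categories whenever $n\ge 2$.
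\end{abstract}

\section{Introduction}

A structure on a space may satisfy its axioms exactly, or only up to a coherent system of homotopies. The first kind is easier to compute with, while the second is invariant under homotopy equivalence, so one would like to know when the two have the same homotopy theory. For the structures of universal algebra they always do. The functors from an algebraic theory to the $\infty$-category of spaces that preserve finite products form an $\infty$-category, and it is obtained from the category of simplicial algebras by inverting the weak equivalences. This is the \emph{rigidification theorem} of Badzioch~\cite{badzioch}, extended to many sorts by Bergner~\cite{bergner}; see also~\cite[Section~5.5.9]{htt}.

Categories, higher categories and models of type theory are not of this form, because their sorts depend on one another. They are models of \emph{generalised algebraic theories}~\cite{cartmell}. Such a theory has a category of contexts with a class of projections $\Gamma.A\to\Gamma$, and a model is a functor on it preserving the terminal object and the pullbacks of projections. Taking values in spaces, we obtain the \emph{homotopy models}. On the strict side a dependent sort should be a fibration, so the natural objects are the \emph{fibrant} simplicial models, which take projections to Kan fibrations. The \emph{rigidification problem} asks whether these two notions still have the same homotopy theory. Subramaniam raised it for dependently typed algebraic theories and obtained a rigidification theorem for certain opetopic ones~\cite{subramaniam}. Rosick\'y had earlier asked for an extension to finite limit theories~\cite{rosicky}. To our knowledge, the general case has remained open.

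The classical proofs do not adapt. They use that geometric realisation commutes with finite products, so that every simplicial algebra has a fibrant replacement with the same underlying homotopy types. Realisation does not commute with pullbacks, and we will meet a simplicial $2$-category with no such replacement.

In this paper, we solve the problem using computads. These also appear in the work of Markakis on generalised signatures~\cite{markakis}. There, an algebra is presented by attaching generators along boundaries that are terms in earlier generators, and each term depends on a set of generators called its support. Every algebra receives a trivial fibration from a computad, which has a generator for each lifting problem. We carry out a similar construction, the small object argument, with a homotopy model as the target, and observe that its source is strict.

In Section~\ref{sec:theories}, we use supports to show that attaching generators up to homotopy gives the same result as attaching them strictly. In Section~\ref{sec:resolutions}, we deduce that every diagram of homotopy models has a simplicial resolution by computads, and that such a resolution is automatically fibrant. Our main result, Theorem~\ref{thm:main} in Section~\ref{sec:rigidification}, is that for every theory the realisation functor
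\[
  \{\text{fibrant simplicial models}\}\longrightarrow\{\text{homotopy models}\}
\]
is a localisation. More precisely, the strict lifts of any small diagram of homotopy models form a weakly contractible $\infty$-category. The equations of the theory are arbitrary, and its operations may have infinite arity. We derive versions for models in other $\infty$-categories and for limit sketches.

In Section~\ref{sec:monads}, we turn to monads on presheaves over a direct category. The finitary ones over a locally finite direct category are the dependently typed algebraic theories. For these one may also define homotopy algebras using only contexts of variables, that is, free algebras on presheaves in place of computads. Theorem~\ref{thm:criterion} says exactly when this weaker notion rigidifies. Finally, in Section~\ref{sec:examples} we show that it does for every generalised signature, and that it does not for strict $n$-categories with $n\ge2$. The problem therefore has a positive answer in general for the first notion of homotopy model, and a negative one for the second.

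\subsection*{Related Work}

The problem we solve is closest to the one in Subramaniam's thesis~\cite{subramaniam}, from which we take the description of dependently typed theories by monads. Rosick\'y~\cite{rosicky} gives partial answers for finite limit theories. Horel~\cite{horel} rigidifies Segal spaces, and Caviglia and Horel~\cite{caviglia-horel} treat limit sketches whose cones are finite and connected. Their theorem excludes products, and does not ask that projections be fibrations. Balderrama~\cite{balderrama} treats infinitary algebraic theories that satisfy a Mal'cev condition. Frey~\cite{frey} considers models of clans in spaces and observes that they are not determined by the models in sets. Almeida~\cite{almeida} studies a different strictification question, comparing models in sets with models in families of sets.

Several of our tools are borrowed. The proof of Proposition~\ref{prop:discrete}, whose supports resemble those of~\cite[Appendix~A]{markakis}, uses the fat small object argument of Lurie and of Makkai, Rosick\'y and Vok\v{r}\'inek~\cite{mrv}. Our resolutions are a form of Verdier's hypercoverings, and fibrations of simplicial spaces are studied in~\cite{mazel-gee-ss}. The localisation criterion in Appendix~\ref{sec:localisation} is due to Hinich~\cite{hinich}. The use of the Eckmann--Hilton argument as an obstruction to strictness is classical; see~\cite{simpson}.

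We state our results in terms of localisations and construct no model structure. If the fibrant simplicial models are the fibrant objects of a weak model structure~\cite{henry}, with the pointwise weak equivalences between them, then our results decide whether a right Quillen functor inducing realisation is a Quillen equivalence.

\subsection*{Notation}

We use the language of $\infty$-categories~\cite{htt}, and regard sets as discrete spaces and categories as $\infty$-categories. We write $\Psh(\clC)$ for presheaves of spaces on $\clC$, and call a presheaf \emph{discrete} when its values are sets. A map of spaces is \emph{surjective} when it is so on components. The realisation of a simplicial space $X$ is denoted by $\abs X$, and the constant simplicial object on $K$ by $cK$.

A functor $\clE\to\clB$ is a \emph{localisation} when it induces an equivalence $\clE[W^{-1}]\simeq\clB$, where $W$ is the class of morphisms it inverts. It is a \emph{universal localisation} when all its base changes are localisations. Localisations and classifying spaces of large $\infty$-categories are formed in a larger universe.

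Throughout, $\kappa$ is an infinite regular cardinal, and $\kappa=\omega$ is the finitary case. An ordinal is identified with the set of smaller ordinals. A chain is \emph{continuous} when its term at each limit ordinal is the colimit of the earlier ones.

\section{Theories and computads}\label{sec:theories}

In this section we define theories and their models, and show that the two possible meanings of computad agree. We work with the opposite of the category of contexts, so that models are presheaves.

\begin{definition}
A \emph{theory} is a small category $\clK$ with a class of morphisms, called \emph{extensions}, that contains the isomorphisms, is closed under composition, and satisfies the following:
\begin{itemize}
\item $\clK$ has an initial object $0$, and every morphism $0\to A$ is an extension;
\item extensions have pushouts along all morphisms, and these are extensions;
\item for every limit ordinal $\lambda<\kappa$, every continuous chain $(A_\alpha)_{\alpha<\lambda}$ whose steps $A_\alpha\to A_{\alpha+1}$ are extensions has a colimit, and the morphism from $A_0$ to the colimit is an extension.
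\end{itemize}
We call the colimits appearing in these three conditions \emph{cellular}.
\end{definition}

For $\kappa=\omega$, theories are the opposites of Joyal's clans~\cite{joyal}. In particular, the opposite of the category of contexts of any generalised algebraic theory is a theory, whose extensions are the composites of projections and isomorphisms. Larger $\kappa$ allow infinite contexts, as in~\cite{bardomiano-henry}. We fix a theory $\clK$ until the end of Section~\ref{sec:rigidification}.

\begin{definition}
A \emph{homotopy model} is a presheaf of spaces on $\clK$ that takes cellular colimits to limits. A \emph{model} is a discrete homotopy model. They span full subcategories $\Mod(\clK)\subseteq\hMod(\clK)\subseteq\Psh(\clK)$.
\end{definition}

Both subcategories are presentable, and closed in $\Psh(\clK)$ under limits and $\kappa$-filtered colimits. Representable presheaves are models, and we identify $\clK$ with its image in $\Mod(\clK)$. Since $\Map(A,G)\simeq G(A)$, the inclusions of $\clK$ into $\Mod(\clK)$ and into $\hMod(\clK)$ both preserve cellular colimits. The inclusion of $\Mod(\clK)$ into $\hMod(\clK)$ does not preserve colimits in general.

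\begin{definition}
A \emph{cellular chain} in $\Mod(\clK)$, or in $\hMod(\clK)$, is a continuous chain $(C_\alpha)_{\alpha\le\lambda}$ of any length, starting at $0$, in which each step is a pushout of an extension. A \emph{computad} is the last term of a cellular chain in $\Mod(\clK)$.
\end{definition}

We thus use the word computad for the model that a presentation generates.

\begin{proposition}\label{prop:discrete}
The cellular chains in $\Mod(\clK)$ and in $\hMod(\clK)$ are the same. Moreover, every computad is a $\kappa$-filtered colimit of objects of $\clK$.
\end{proposition}

\begin{proof}
Let $(C_\alpha)_{\alpha\le\lambda}$ be a cellular chain in $\Mod(\clK)$, where $C_{\alpha+1}$ is the pushout of the extension $e_\alpha:A_\alpha\to B_\alpha$ along $\phi_\alpha:A_\alpha\to C_\alpha$. We will choose recursively a $\kappa$-small set $\supp\alpha\subseteq\alpha$ for each $\alpha<\lambda$. Call a set $S$ \emph{closed} when it contains $\supp\beta$ for every $\beta\in S$. At the same time, we define a model $C_S$ for every closed $S$, and morphisms $\psi_\alpha:A_\alpha\to C_{\supp\alpha}$, such that:
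\begin{enumerate}
\item[(a)] every $\supp\alpha$ is closed;
\item[(b)] morphisms from $C_S$ to a model $Y$ correspond naturally to families $(y_\beta:B_\beta\to Y)_{\beta\in S}$ satisfying $y_\beta e_\beta=y_{\supp\beta}\psi_\beta$, where $y_{\supp\beta}$ is the morphism corresponding to the subfamily indexed by $\supp\beta$;
\item[(c)] $C_S=C_\alpha$ when $S=\alpha$, and $\psi_\alpha$ lifts $\phi_\alpha$ along $C_{\supp\alpha}\to C_\alpha$.
\end{enumerate}
By (b), the assignment $S\mapsto C_S$ is functorial in inclusions and takes directed unions to colimits.

Suppose that $\supp\beta$ and $\psi_\beta$ are given for $\beta<\alpha$, and let $S\subseteq\alpha$ be closed. We define $C_S$ by recursion on the order type of $S$. If $S$ has a largest element $\beta$, then $S\cap\beta$ is closed and contains $\supp\beta$, and we let $C_S$ be the pushout of $e_\beta$ along
\[
  A_\beta\xrightarrow{\psi_\beta}C_{\supp\beta}\longrightarrow C_{S\cap\beta}.
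\]
Otherwise, we let $C_S=\colim_{\beta\in S}C_{S\cap\beta}$. Property (b) holds in both cases, and for $S=\alpha$ we recover $C_\alpha$.

Each $\beta<\alpha$ lies in the $\kappa$-small closed set $\supp\beta\cup\{\beta\}$. Hence the $\kappa$-small closed subsets of $\alpha$ form a $\kappa$-directed poset with union $\alpha$, and
\begin{equation}\label{eq:filtered}
  C_\alpha=\colim_{S\subseteq\alpha\text{ closed, }\kappa\text{-small}}C_S.
\end{equation}
This colimit is computed pointwise. For $\alpha<\lambda$, the element $\phi_\alpha\in C_\alpha(A_\alpha)$ therefore lifts to one of the $C_S$. We take that set as $\supp\alpha$ and the lift as $\psi_\alpha$, which completes the recursion.

When $S$ is $\kappa$-small, induction on its order type shows that $C_S$ lies in $\clK$ and that the colimit defining it is cellular. Together with~\eqref{eq:filtered}, this proves the second claim.

The pushout square defining $C_{\alpha+1}$ is the $\kappa$-filtered colimit of the squares defining $C_{S\cup\{\alpha\}}$, where $S$ ranges over the $\kappa$-small closed subsets of $\alpha$ containing $\supp\alpha$. Those squares are cellular, hence pushouts in $\hMod(\clK)$. The inclusion of $\Mod(\clK)$ preserves $\kappa$-filtered colimits, so the square defining $C_{\alpha+1}$ is a pushout in $\hMod(\clK)$ too.

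Similarly, for a limit ordinal $\alpha$, the cocone $(C_\beta\to C_\alpha)_{\beta<\alpha}$ is the $\kappa$-filtered colimit of the cocones $(C_{S\cap\beta}\to C_S)_{\beta<\alpha}$. If $S$ is not cofinal in $\alpha$, such a cocone is eventually constant. If $S$ is cofinal, its restriction to $\beta\in S$ is a cellular colimit. In both cases it is a colimit in $\hMod(\clK)$, so the same is true of $(C_\beta\to C_\alpha)_{\beta<\alpha}$. The given chain is therefore cellular in $\hMod(\clK)$.

Conversely, take a cellular chain in $\hMod(\clK)$, and suppose inductively that its terms before $\alpha$ are discrete. They form a chain of pushouts and colimits in the full subcategory $\Mod(\clK)$. Continue it by one step in $\Mod(\clK)$, using the same pushout or colimit diagram as the given chain. By the first part, the new term is also the colimit of that diagram in $\hMod(\clK)$. It is therefore the $\alpha$-th term of the given chain, which is thus discrete.
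\end{proof}

\section{Resolutions by computads}\label{sec:resolutions}

For a simplicial space $X$ and a simplicial set $L$, let $X\ang L$ be the space of maps of simplicial spaces $L\to X$. A map of simplicial spaces $X\to Y$ is a \emph{Kan fibration} when
\[
  X_n\longrightarrow X\ang L\times_{Y\ang L}Y_n
\]
is surjective for every horn $L\subseteq\Delta^n$. It is a \emph{trivial fibration} when this map is surjective for $L=\partial\Delta^n$ and all $n\ge0$. For simplicial sets these are the usual notions. Both are lifting properties, so they are stable under composition and base change, and trivial fibrations are Kan fibrations. Since $cK\ang L\simeq\Map(\abs L,K)$ and horns are contractible, every map between constant simplicial spaces is a Kan fibration.

\begin{lemma}\label{lem:spaces}
\begin{enumerate}
\item If $E\to B$ is a Kan fibration of Kan complexes, then $E\to B\times_{c\abs B}c\abs E$ is a trivial fibration.
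\item If $X$ is a simplicial set and $X\to cK$ is a trivial fibration, then $X$ is a Kan complex and $\abs X\to K$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, consider the Kan fibration of Kan complexes
\[
  q:E^{\Delta^n}\longrightarrow W=E^{\partial\Delta^n}\times_{B^{\partial\Delta^n}}B^{\Delta^n}.
\]
The exponentials and the pullback here compute the corresponding mapping spaces and homotopy pullback. Interchanging limits, the map that we must show to be surjective becomes $E_n\to W_0\times_{\abs W}\abs{E^{\Delta^n}}$. As $q$ is a Kan fibration, the fibre of the target over $w\in W_0$ is $\abs{q^{-1}(w)}$. The fibre of the source is the set of vertices of $q^{-1}(w)$, which meets every component.

For the second part, $X\to cK\to c{*}$ is a composite of Kan fibrations, so $X$ is a Kan complex. Every map $\abs{\partial\Delta^n}\to\abs X$ is then homotopic to a simplicial one. By hypothesis, every homotopy commutative square from $\abs{\partial\Delta^n}\to\abs{\Delta^n}$ to $\abs X\to K$ thus has a diagonal filler. This holds for all $n\ge0$, so $\abs X\to K$ is an equivalence.
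\end{proof}

A simplicial object $X$ of $\hMod(\clK)$ assigns a simplicial space $X(A)$ to every $A\in\clK$. We define $\abs X\in\Psh(\clK)$ by $\abs X(A)=\abs{X(A)}$.

\begin{definition}
A simplicial object $X$ of $\Mod(\clK)$ is \emph{fibrant} when $X(B)\to X(A)$ is a Kan fibration for every extension $A\to B$. A morphism $X\to Y$ of simplicial objects of $\hMod(\clK)$ is a \emph{trivial fibration} when, for every extension $A\to B$, the map
\[
  X(B)\longrightarrow X(A)\times_{Y(A)}Y(B)
\]
is a trivial fibration of simplicial spaces.
\end{definition}

Trivial fibrations are again stable under composition and base change. If $X$ is fibrant, then every $X(A)$ is a Kan complex, because $0\to A$ is an extension. Pullbacks of Kan fibrations between Kan complexes are homotopy limits, and so are limits of continuous towers of such fibrations. Hence $\abs X$ is a homotopy model.

\begin{proposition}\label{prop:fibrant}
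Let $X$ be a simplicial object of $\Mod(\clK)$ and $G$ a homotopy model. A morphism $X\to cG$ is a trivial fibration if and only if $X$ is fibrant and $\abs X\to G$ is an equivalence.
\end{proposition}

\begin{proof}
The two conditions are sufficient by the first part of Lemma~\ref{lem:spaces}. Conversely, suppose that $X\to cG$ is a trivial fibration, and let $A\to B$ be an extension. In the composite
\[
  X(B)\longrightarrow X(A)\times_{cG(A)}cG(B)\longrightarrow X(A),
\]
the first map is a trivial fibration, and the second is a base change of a map of constant simplicial spaces. Both are Kan fibrations, so $X$ is fibrant. Taking $A=0$, the second part of Lemma~\ref{lem:spaces} gives $\abs{X(B)}\simeq G(B)$.
\end{proof}

The next construction is the analogue of the underlying computad of an algebra in~\cite[Section~5]{markakis}, as it adds a generator for every lifting problem.

\begin{proposition}\label{prop:resolution}
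Let $J$ be a small category and $Y:J\times\Delta^{\op}\to\hMod(\clK)$ a functor. There is a natural transformation $Z\to Y$ such that every value of $Z$ is a computad, and $Z(j)\to Y(j)$ is a trivial fibration for every $j\in J$.
\end{proposition}

\begin{proof}
For $j\in J$ and $n\ge0$, consider the set-valued functors
\[
  \partial h=J(j,-)\times\partial\Delta^n\quad\subseteq\quad h=J(j,-)\times\Delta^n
\]
on $J\times\Delta^{\op}$. For an extension $e:A\to B$, form the morphism
\begin{equation}\label{eq:generator}
  (\partial h\cdot B)\amalg_{\partial h\cdot A}(h\cdot A)\longrightarrow h\cdot B
\end{equation}
in $\Fun(J\times\Delta^{\op},\hMod(\clK))$, where the dot denotes the copower. By the Yoneda lemma, every $Z(j)\to Y(j)$ is a trivial fibration exactly when $Z\to Y$ has the right lifting property against all the morphisms~\eqref{eq:generator}. Their sources are $\kappa$-compact, since maps out of them are finite limits of evaluation functors.

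Define a continuous chain $(Z^\alpha)_{\alpha\le\kappa}$ over $Y$, starting at the initial object. The term $Z^{\alpha+1}$ is obtained from $Z^\alpha$ by attaching one copy of~\eqref{eq:generator} for each component of the space of squares from it to $Z^\alpha\to Y$. By compactness, $Z=Z^\kappa\to Y$ has the required lifting property.

Evaluation at an object of $J\times\Delta^{\op}$ preserves colimits. It takes $\partial h\subseteq h$ to an inclusion of sets $U\subseteq V$, and hence takes~\eqref{eq:generator} to the coproduct of the identity of $U\cdot B$ with one copy of $e$ for each element of $V\setminus U$. Attaching these copies one at a time, we exhibit every value of $Z$ as the last term of a cellular chain in $\hMod(\clK)$. It is a computad by Proposition~\ref{prop:discrete}.
\end{proof}

\section{Rigidification}\label{sec:rigidification}

We now have what we need for the main theorem. For a full subcategory $\clA\subseteq\Mod(\clK)$, let $\Fib(\clA)$ be the ordinary category of fibrant simplicial models all of whose terms lie in $\clA$. The principal case is $\clA=\Mod(\clK)$.

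\begin{theorem}\label{thm:main}
Let $\clA\subseteq\Mod(\clK)$ be a full subcategory containing the computads, and let $J$ be a small category. The realisation functor
\[
  \abs{-}:\Fun(J,\Fib(\clA))\longrightarrow\Fun(J,\hMod(\clK))
\]
has weakly contractible fibres and is a universal localisation. In particular, $\hMod(\clK)$ is the localisation of the category of fibrant simplicial models at the pointwise weak equivalences.
\end{theorem}

\begin{proof}
Let $\clR$ be the fibre over a diagram $G:J\to\hMod(\clK)$. In $\Psh(\clK)$, realisation is left adjoint to the constant functor. By Proposition~\ref{prop:fibrant}, we may therefore identify $\clR$ with the full subcategory of
\[
  \Fun(J\times\Delta^{\op},\hMod(\clK))_{/cG}
\]
on those $X\to cG$ for which $X$ takes values in $\clA$ and every $X(j)\to cG(j)$ is a trivial fibration. Applying Proposition~\ref{prop:resolution} to $cG$ gives an object $Y$ of $\clR$.

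Let $Q$ be a finite poset and $X:Q\to\clR$ a functor, viewed as a diagram on $Q\times J\times\Delta^{\op}$ over $cG$. Regard $Y$ and $cG$ as constant in $Q$. The pullback $X\times_{cG}Y$ is a diagram of homotopy models, in general not discrete. Proposition~\ref{prop:resolution}, applied to the category $Q\times J$, gives a resolution
\[
  Z\longrightarrow X\times_{cG}Y
\]
whose source takes values in computads, hence in $\clA$. At each object of $Q\times J$, the composite
\[
  Z\longrightarrow X\times_{cG}Y\longrightarrow X\longrightarrow cG
\]
is a composite of trivial fibrations, the middle one being a base change of $Y\to cG$. Thus $Z$ is a functor $Q\to\clR$, and the projections are natural transformations $X\leftarrow Z\to Y$ of such functors. The last of these functors is constant, so $\clR$ is weakly contractible by Lemma~\ref{lem:posets}.

The $\infty$-category of lifts of a simplex $[m]\to\Fun(J,\hMod(\clK))$ is a fibre of the realisation functor for the category $[m]\times J$, so it is weakly contractible as well. Lemma~\ref{lem:key} now shows that realisation is a universal localisation.
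\end{proof}

Allowing diagrams and base change lets us replace spaces by other $\infty$-categories. By Dugger's theorem~\cite{dugger}, every combinatorial model category is Quillen equivalent to one of the form considered below. Every presentable $\infty$-category therefore occurs as $\clX$.

\begin{corollary}
Let $\clM$ be a left Bousfield localisation, at a set of maps, of the projective model structure on simplicial presheaves over a small category $J$. Let $\clX$ be its $\infty$-category. The $\infty$-category of functors $\clK^{\op}\to\clX$ taking cellular colimits to limits is the localisation of the category of functors $\clK^{\op}\to\clM$ taking cellular colimits to limits and extensions to fibrations.
\end{corollary}

\begin{proof}
The $\infty$-category $\clX$ is a full subcategory of $\Psh(J)$ closed under limits, so the first kind of functors form a full subcategory of $\Fun(J^{\op},\hMod(\clK))$. The fibrant objects of $\clM$ are the presheaves of Kan complexes whose realisation lies in $\clX$, and the fibrations between them are the pointwise Kan fibrations. The second kind of functors thus form the preimage of that subcategory under realisation, and Theorem~\ref{thm:main} applies.
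\end{proof}

The freedom to choose $\clA$ gives a result for limit sketches, in which the strict models are only asked to take values in Kan complexes.

\begin{corollary}\label{cor:sketch}
Let $\clV$ be a small category with $\kappa$-small coproducts, and let $\Phi$ be a set of colimit cocones in $\clV$, each indexed by a category with fewer than $\kappa$ morphisms. Let $\clH\subseteq\Psh(\clV)$ consist of the presheaves taking those coproducts and cocones to limits. Then $\clH$ is the localisation of the category of simplicial objects $X$ of $\clH$ such that every $X_n$ is discrete, every $X(A)$ is a Kan complex, and $\abs X\in\clH$.
\end{corollary}

\begin{proof}
Make $\clV$ a theory whose extensions are the coproduct inclusions. Its homotopy models are the presheaves taking $\kappa$-small coproducts to products, and a simplicial model is fibrant exactly when its values are Kan complexes. Let $\clA$ be the category of discrete objects of $\clH$. It contains the representables and is closed under $\kappa$-filtered colimits, so it contains the computads by Proposition~\ref{prop:discrete}. Now pull back the functor of Theorem~\ref{thm:main} to $\clH$.
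\end{proof}

When $\Phi$ is empty, the condition on $\abs X$ is automatic. For $\kappa=\omega$ we then recover the theorem of Badzioch and Bergner, and for larger $\kappa$ we obtain it for infinitary theories, with no Mal'cev condition.

\section{Monads over direct categories}\label{sec:monads}

Let $\clI$ be a small direct category, so that its objects have ordinal dimensions that non-identity morphisms strictly increase. Write $\bbD^i$ for the presheaf represented by $i\in\clI$, and $\partial\bbD^i$ for its subpresheaf of non-identity morphisms. Call a presheaf of sets \emph{small} when it has fewer than $\kappa$ elements. We assume that every $\bbD^i$ is small, so the small presheaves are the $\kappa$-presentable ones. Every presheaf is built from $\emptyset$ by attaching its elements, in order of dimension, along the inclusions $\partial\bbD^i\subseteq\bbD^i$.

Let $T$ be a monad on presheaves of sets over $\clI$ that preserves $\kappa$-filtered colimits, and let $\Fr$ be its free algebra functor. There are two natural categories of contexts for $T$, both essentially small full subcategories of $\Alg_T$:
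\begin{itemize}
\item $\clV_T$ consists of the algebras $\Fr P$ with $P$ small;
\item $\clK_T$ consists of the algebras built from $\Fr\emptyset$ by a continuous chain of fewer than $\kappa$ pushouts of the morphisms $\Fr\partial\bbD^i\to\Fr\bbD^i$.
\end{itemize}
We have $\clV_T\subseteq\clK_T$. The boundary of a generator consists of variables in the first case, and of arbitrary terms in the second. The category $\clK_T$ is a theory, whose extensions are the isomorphisms and the composites of such chains of pushouts.

\begin{definition}
A \emph{homotopy $T$-algebra} is a presheaf of spaces $G$ on $\clV_T$ such that, for every small $P$, the map
\[
  G(\Fr P)\longrightarrow\lim_{\bbD^i\to P}G(\Fr\bbD^i)
\]
is an equivalence. They span a full subcategory $\hAlg_T\subseteq\Psh(\clV_T)$.
\end{definition}

This $\infty$-category is presentable, and closed under limits and $\kappa$-filtered colimits. The monad $T$ has the small presheaves as arities, so the nerve theorem~\cite{weber,bmw} states that $K\mapsto\Hom(-,K)$ identifies $\Alg_T$ with the discrete homotopy $T$-algebras. For a simplicial $T$-algebra $X$, we write $X(P)$ for the simplicial set $\Hom(\Fr P,X)$. We say that $X$ is \emph{Reedy fibrant} when every $X(\bbD^i)\to X(\partial\bbD^i)$ is a Kan fibration.

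Every homotopy $T$-algebra can be made strict if Reedy fibrancy is not required.

\begin{proposition}\label{prop:weak}
The $\infty$-category $\hAlg_T$ is the localisation of the category of those simplicial $T$-algebras $X$ such that, for every small $P$, the simplicial set $X(P)$ is a Kan complex and is the homotopy limit of the $X(\bbD^i)$ over the elements of $P$.
\end{proposition}

\begin{proof}
Apply Corollary~\ref{cor:sketch} to $\clV_T$ and the cocones $(\Fr\bbD^i\to\Fr P)$. The condition on coproducts follows from the one on these cocones.
\end{proof}

To obtain Reedy fibrant algebras, we compare $\clV_T$ with $\clK_T$. Let $G$ be a homotopy model of $\clK_T$. As functors of $P$, both $G(\Fr P)$ and $\lim_{\bbD^i\to P}G(\Fr\bbD^i)$ take cell attachments and their chains to limits, and they agree on representables. By induction on dimension they agree on every $\partial\bbD^i$, and then on every small $P$. Restriction therefore defines a functor
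\[
  \res:\hMod(\clK_T)\longrightarrow\hAlg_T.
\]
It is conservative, because each object of $\clK_T$ is built from objects of $\clV_T$ by cellular colimits. It preserves limits and $\kappa$-filtered colimits, so it has a left adjoint $L$. By the Yoneda lemma, $L$ restricts to the inclusion $\clV_T\subseteq\clK_T$.

\begin{lemma}\label{lem:restriction}
The functor $\res$ restricts to an equivalence $\Mod(\clK_T)\simeq\Alg_T$. It is itself an equivalence if the inclusion $\clK_T\to\hAlg_T$ preserves cellular colimits.
\end{lemma}

\begin{proof}
Suppose that the inclusion preserves cellular colimits. For $H\in\hAlg_T$, the presheaf $NH=\Map(-,H)$ on $\clK_T$ is then a homotopy model, and $\res N\simeq\mathrm{id}$ by the Yoneda lemma. The functor $\res$ sends the model represented by $K\in\clK_T$ to the algebra $K$, so it induces natural maps
\[
  G(K)\simeq\Map(K,G)\longrightarrow\Map(K,\res G)=(N\res G)(K).
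\]
These are equivalences for $K\in\clV_T$, and hence for all $K$ since $\res$ is conservative. Thus $N$ is inverse to $\res$. The inclusion $\clK_T\to\Alg_T$ always preserves cellular colimits, so the same argument with discrete objects proves the first claim.
\end{proof}

Kan fibrations are stable under base change and under limits of continuous towers. Under this equivalence, the fibrant simplicial models of $\clK_T$ are therefore exactly the Reedy fibrant simplicial $T$-algebras. By Theorem~\ref{thm:main}, they always present $\hMod(\clK_T)$. The next theorem says when they present $\hAlg_T$.

\begin{theorem}\label{thm:criterion}
The following are equivalent:
\begin{enumerate}
\item every homotopy $T$-algebra is equivalent to the realisation of a Reedy fibrant simplicial $T$-algebra;
\item realisation exhibits $\hAlg_T$ as the localisation of the category of Reedy fibrant simplicial $T$-algebras;
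\item $\res:\hMod(\clK_T)\to\hAlg_T$ is an equivalence;
\item the inclusion $\clK_T\to\hAlg_T$ preserves cellular colimits.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:restriction} shows that (4) implies (3), and Theorem~\ref{thm:main} shows that (3) implies (2). Localisations are essentially surjective, so (2) implies (1).

Assume (1). Then $\res$ is essentially surjective, so by the triangle identity every $H\in\hAlg_T$ is a retract of $\res LH$. Consider a continuous chain in $\hAlg_T$ that starts at the initial object $\Fr\emptyset$, and whose steps are pushouts of morphisms $\Fr\partial\bbD^i\to\Fr\bbD^i$. The functor $L$ takes it to a cellular chain in $\hMod(\clK_T)$, whose terms are discrete by Proposition~\ref{prop:discrete}. The terms of the original chain are retracts of discrete objects, so they are discrete too.

It follows by induction on length that every chain of this form in $\Alg_T$ is also one in $\hAlg_T$. Indeed, the next term formed in $\hAlg_T$ is discrete, so it is also the next term formed in $\Alg_T$. Every extension in $\clK_T$, and every chain of extensions, refines to a final segment of such a chain. A pushout of an extension is obtained by attaching the same cells at the end of another such chain. The pasting law for pushouts and the commutation of colimits now give (4).
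\end{proof}

We call $T$ \emph{rigid} when these conditions hold.

\section{Higher categories}\label{sec:examples}

We conclude by deciding rigidity for three families of monads. Only the last two involve operations whose results can appear in a boundary.

\paragraph{Categories and operads}
Suppose that the unit $P\to TP$ is always bijective at every object of $\clI$ that is the source of a non-identity morphism. Then every morphism $\Fr\partial\bbD^i\to\Fr P$ comes from a morphism of presheaves. By induction, every chain defining an object or an extension of $\clK_T$ is the image under $\Fr$ of a chain of cell attachments of presheaves. Homotopy $T$-algebras take those to limits, so condition (4) holds and $T$ is rigid. This covers all monads over a discrete category, as well as the monads for categories, preadditive categories, coloured operads and coloured props.

\paragraph{Generalised signatures}
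An \emph{$\clI$-sorted signature} $\Sigma$ in the sense of Markakis~\cite{markakis} has a set of function symbols for each $i\in\clI$. A symbol $f$ of sort $i$ has a presheaf $B_f$ as its arity, and a compatible family of boundary terms, built from the elements of $B_f$ using symbols of dimension less than that of $i$. It generates a monad $M_\Sigma$, whose algebras are described in~\cite[Propositions~12 and~13]{markakis} as follows. An algebra is a presheaf $X$ together with functions
\[
  f^X:\Hom(B_f,X)\to X_i,
\]
chosen by recursion on dimension. The only condition is that $f^X$ lifts the function $t_f^X:\Hom(B_f,X)\to\Hom(\partial\bbD^i,X)$ that evaluates the boundary terms. Morphisms of algebras are the morphisms of presheaves preserving every $f^X$.

We take $\kappa$ such that the arities and the representables are small and $M_\Sigma$ preserves $\kappa$-filtered colimits. Such a cardinal always exists, and $\omega$ will do when the arities and the representables are finite~\cite[Appendix~B]{markakis}.

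\begin{theorem}
The monad $M_\Sigma$ is rigid for every $\clI$-sorted signature $\Sigma$.
\end{theorem}

\begin{proof}
Given a homotopy algebra, realise it by a simplicial algebra $X$ as in Proposition~\ref{prop:weak}. In the Reedy model structure on simplicial presheaves over $\clI$, cofibrations and weak equivalences are pointwise. We may thus choose a pointwise injective weak equivalence from the underlying simplicial presheaf of $X$ to a Reedy fibrant simplicial presheaf $Y$. For small $P$, both $X(P)$ and $Y(P)=\Hom(P,Y)$ are the homotopy limits over the elements of $P$. Hence $X(P)\to Y(P)$ is an injective weak equivalence.

We interpret the symbols in $Y$ by recursion on dimension, by simplicial maps compatible with $X\to Y$. Let $f$ have sort $i$. The interpretations of the symbols of lower dimension determine $t_f^Y$, and make the following solid diagram commute:
\[
\begin{tikzcd}
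X(B_f)\arrow[r,"f^X"]\arrow[d] & X(\bbD^i)\arrow[r] & Y(\bbD^i)\arrow[d]\\
Y(B_f)\arrow[rr,"t_f^Y"']\arrow[urr,dashed] & & Y(\partial\bbD^i).
\end{tikzcd}
\]
The left map is a trivial cofibration and the right one is a Kan fibration, so there is a lift, which we take as $f^Y$. This makes $Y$ a Reedy fibrant simplicial algebra and $X\to Y$ a morphism of simplicial algebras. It is a weak equivalence at every small $P$, so $\abs X\simeq\abs Y$ and condition (1) holds.
\end{proof}

By~\cite[Section~6]{markakis}, this applies to Leinster's weak $\omega$-categories, to algebraic semi-simplicial Kan complexes, and to weak multiple categories.

\paragraph{Strict categories}
Let $2\le n\le\omega$. Let $\bbG$ be the category of globes of dimension at most $n$, and $T$ the free strict $n$-category monad on presheaves over $\bbG$. Write $\Theta_0$ for the full subcategory of pasting diagrams, which are iterated pushouts of globes along inclusions of globes. Write $\Theta$ for the full subcategory of $\Alg_T$ on the $\Fr\theta$ with $\theta\in\Theta_0$.

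We will use the generic factorisations of $T$~\cite{weber,bmw}. Every morphism $u:\Fr\theta\to\Fr P$ with $\theta\in\Theta_0$ factors as $\Fr(a)\circ g$, with $a:\theta'\to P$ and $\theta'\in\Theta_0$, in an initial way: for any other factorisation $u=\Fr(b)\circ v$, there is a unique $d$ with $bd=a$ and $\Fr(d)\circ g=v$.

\begin{theorem}
The free strict $n$-category monad is not rigid for $2\le n\le\omega$.
\end{theorem}

\begin{proof}
For a globular set $P$, let $\Pi P$ be the classifying space of $\bbG/P$. The functor $\Pi$ is the restriction of the colimit functor on $\Psh(\bbG)$. It therefore takes globes to points, and pushouts along monomorphisms to pushouts. In particular, $\Pi\theta$ is contractible for $\theta\in\Theta_0$, and $\Pi\partial\bbD^2\simeq S^1$.

For a strict $n$-category $K$, let $BK$ be the classifying space of $\Theta/K$. Consider the functors
\[
  \bbG/P\longrightarrow\Theta_0/P\longrightarrow\Theta/\Fr P,
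\]
which are natural in $P$. The comma category of the first over $\theta\to P$ is $\bbG/\theta$, so it is a weak homotopy equivalence by Quillen's Theorem~A. The second has a left adjoint, given by generic factorisation. Thus $B\Fr P\simeq\Pi P\simeq\colim_{\bbD^i\to P}\Pi\bbD^i$ naturally, and
\[
  G(K)=\Map(BK,S^4)
\]
defines a homotopy $T$-algebra.

Suppose that $G\simeq\abs X$ for a Reedy fibrant simplicial $n$-category $X$. Choose a vertex $x$ of $X(\bbD^0)$, and let $b$ be its image in $X(\partial\bbD^2)$ under the unique morphism $\Fr\partial\bbD^2\to\Fr\bbD^0$. The fibre $M$ of $X(\bbD^2)\to X(\partial\bbD^2)$ over $b$ consists of the $2$-cells from the identity of $x$ to itself. It is a simplicial commutative monoid by the Eckmann--Hilton argument.

By Reedy fibrancy, $M$ is also the homotopy fibre of $G(\Fr\bbD^2)\to G(\Fr\partial\bbD^2)$ over $b$. This map is the inclusion $S^4\to\Map(S^1,S^4)$ of the constant loops, and $b$ is a constant loop since $B\Fr\bbD^0$ is contractible. Hence $\abs M\simeq\Omega^2S^4$.

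A connected topological commutative monoid is weakly equivalent to a product of Eilenberg--Mac Lane spaces~\cite[Corollary~4K.7]{hatcher}. In such a product, precomposition with the Hopf map is zero as a function $\pi_2\to\pi_3$. For $\Omega^2S^4$, this function is precomposition with the double suspension of the Hopf map, $\pi_4(S^4)\to\pi_5(S^4)$, which is not zero. This contradiction shows that condition (1) fails.
\end{proof}

Proposition~\ref{prop:weak} nevertheless realises $G$ by a simplicial $n$-category. That simplicial $n$-category admits no morphism to a Reedy fibrant one that is a weak equivalence on cells of each dimension, since such a morphism would be an equivalence on realisations.

\appendix

\section{A criterion for localisations}\label{sec:localisation}

We record the two general facts used in the proof of Theorem~\ref{thm:main}. Neither is new.

\begin{lemma}\label{lem:posets}
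A non-empty $\infty$-category $\clR$ is weakly contractible if every functor from a finite poset to $\clR$ is connected to a constant functor by a zigzag of natural transformations.
\end{lemma}

\begin{proof}
View $\clR$ as a quasi-category, so that $\Ex^\infty\clR$ is a Kan complex modelling its classifying space. A map $\partial\Delta^n\to\Ex^\infty\clR$ factors through $\Ex^k\clR$ for some $k\ge1$. Its free homotopy class is then represented by a map $\sd^k\partial\Delta^n\to\clR$, whose source is the nerve of a finite poset. Natural transformations induce homotopies, so every map from a sphere to the classifying space is null-homotopic.
\end{proof}

\begin{lemma}[Hinich~\cite{hinich}]\label{lem:key}
A functor $p:\clE\to\clB$ is a universal localisation if, for every $m\ge0$, the fibres of $\Fun([m],\clE)\to\Fun([m],\clB)$ are weakly contractible.
\end{lemma}

\begin{proof}
The hypothesis is stable under base change, so it is enough to show that $p$ is a localisation. Let $W$ be the class of morphisms that $p$ inverts. Let $\Fun([m],\clE)^W$ be the subcategory of natural transformations with components in $W$. Mazel-Gee's theorem~\cite{mazel-gee,arakawa-cnossen} states that $\clE[W^{-1}]$ is the $\infty$-category associated to the simplicial space whose $m$-th term is the classifying space of $\Fun([m],\clE)^W$.

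The functor $\Fun([m],\clE)^W\to\Map([m],\clB)$ has a space as its target, and its fibres are those in the hypothesis. It therefore induces an equivalence on classifying spaces. The simplicial space above is thus the complete Segal space of $\clB$.
\end{proof}

\end{document}
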